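# A Short Proof of the Regret Bound for Non-Stationary Inventory Control with Lead Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amiri, Sinclair, and Udenio (2026) bound the dynamic regret of learning a base-stock level under lost sales, lead time $L$, and demand with $S$ stationary segments in $T$ periods. We give a short proof from the inventory recursion. The key fact is that the slope of total sales in the base-stock level is additive over time, up to an error of one. Slopes can therefore be estimated from censored sales without any mixing argument. Restarted bisection then satisfies their inequality and improves it to $\tilde O(\sqrt{(L+1)ST})$ for unknown $S$ and arbitrary demand distributions. The same lemmas prove the bound for their own algorithm, with their constants, apart from a correction for extremely slow-moving demand that we show to be necessary.

## 1. Introduction

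A retailer who learns from sales data faces three obstacles: stockouts hide demand, orders arrive late, and the demand distribution changes without notice. Amiri, Sinclair, and Udenio (2026), henceforth ASU, gave the first regret guarantee that covers all three. This is their Theorem 4, which we take as their main theorem.

Their proof is the only one we know. It imports convexity from Janakiraman and Roundy (2004), and Lipschitz and concentration bounds from the Markov reward process analysis of Agrawal and Jia (2022). It then tracks the interaction of elimination, a separation condition, change point detection, and inventory depletion. The resulting regret grows at least as $T^{2/3}$. We ask two questions.

- *Can the guarantee be derived directly from the inventory recursion?*
- *Are these algorithmic devices, and the $T^{2/3}$ rate, needed?*

### 1.1. Contributions

**Almost Additive Slopes.** Cutting a demand sequence in two changes the slope of total sales by at most one (Lemma 1). This controls initial states, censoring, and sampling noise together.

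**A Short Proof of a Stronger Bound.** Bisection on the sign of the slope satisfies ASU's inequality for every parameter choice (Theorem 1). The complete proof is Appendices A and B.1, and uses only textbook results. It needs no bias function, separation condition, forced exploration, or accounting of depletion times. The same algorithm recovers the rates in ASU's other two settings.

| Setting | ASU | This paper, $S$ unknown |
|---|---|---|
| Lost sales, $L>0$ | $(L+1)^{2/3}U\min\{ST^{2/3},S^{1/2}T^{3/4}\}$, or $(L+1)^{2/3}US^{1/3}T^{2/3}$ for known $S$ | $U\sqrt{(L+1)ST}$ |
| Lost sales, $L=0$ | $U^{3/2}\sqrt{ST}$ | $U\sqrt{ST}$ |
| Backlogging | $(L+1)\sigma\sqrt{ST}$ | $(L+1)\sigma\sqrt{ST}$ |

*Table 1. Leading regret terms without logarithms. Levels lie in $[0,U]$, and $\sigma^2$ is a variance proxy for demand.*

**The Original Algorithm.** ASU state their Theorem 4 for a particular algorithm, NSIC-LSL. We also prove it for that algorithm (Theorem 2). This part is not used in Theorem 1.

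**Paper Organization.** Section 2 discusses earlier work. Sections 3 and 4 state the model and the lemmas, Section 5 gives the regret bounds, and Section 6 concludes. All proofs are in the appendices.

## 2. Related Literature

**Learning in Lost-Sales Systems.** Sample-path monotonicity and convexity in the base-stock level go back to Janakiraman and Roundy (2004). Huh et al. (2009) learn from sample-path derivatives and control their bias through ergodicity. Zhang et al. (2020) obtain $\sqrt T$ regret with constants exponential in $L$. Agrawal and Jia (2022) achieve linear dependence on $L$ by bounding the effect of the initial state on costs. The sales recursion is also an instance of the min-plus clipper of Chang et al. (2002).

Thus Lemma 1(a), Lemma 1(b), and Lemma 3 are known in substance, as is the simulation of a lower level from the sales of a higher one. We reprove them. We have not seen Lemma 1(c) or Lemma 4 before. Our use of bounded differences parallels the rank argument for eigenvalue counts in Guntuboyina and Leeb (2009).

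**Search and Restarts.** Search driven by sequential tests of a gradient's sign appears in Vakili et al. (2019) and Fontaine et al. (2019). Testing all windows follows Auer et al. (2019), and restarting when no candidate remains follows Suk and Kpotufe (2022). Chen et al. (2025) obtain $\sqrt{ST}$ rates for the newsvendor problem, which has no carry-over.

## 3. Problem Formulation

**Technical Notation.** Put $w=L+1$, $M=\max\{h,b\}>0$, and $[n]=\{1,\dots,n\}$. A *string* is a finite sequence of non-negative reals, and $dd'$ denotes concatenation. A *window* $W$ is an interval of periods, with demand string $D_W$ and sales string $Y_W$.

### 3.1. Model Setup

Demands $D_t\sim F_t$ are independent and non-negative, and $F_t$ changes $S-1$ times in $T\ge2$ periods. A window is *stationary* if $F_t$ is constant on it. The system starts empty. In period $t$ the learner picks $\tau_t\in[0,U]$ and orders
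$$Q_t=\Big[\tau_t-I_t-\sum_{i=1}^LQ_{t-i}\Big]^+.$$
The stock on hand is then $A_t=I_t+Q_{t-L}$, and the inventory position is $P_t=A_t+\sum_{i=0}^{L-1}Q_{t-i}\ge\tau_t$. The learner observes the sales $Y_t=\min\{A_t,D_t\}$ and carries over $I_{t+1}=A_t-Y_t$. The pseudo cost is $C_t=h(A_t-Y_t)-bY_t$, where $h,b\ge0$.

**Objective.** Let $\mu_t(x)$ be the long-run average cost of the fixed level $x$ under i.i.d. demand from $F_t$. The dynamic regret is
$$R(T)=\sum_{t=1}^T\Big(\mu_t(\tau_t)-\min_{x\in[0,U]}\mu_t(x)\Big).$$
Fix $\delta\in(0,1)$ and $\gamma\in(0,U]$, and set
$$K=\lceil U/\gamma\rceil,\qquad \ell=\log\frac{2T^2U}{\delta\gamma}>2,\qquad H=72(L+3)UM.$$
ASU assume that $F_t(0)>0$, and that the expected number of draws from $F_t$ needed to reach a total of one is at most $\nu$. For $L\ge1$, their Theorem 4 asserts
$$\mathbb E[R(T)]<(1-\delta)B+\delta TUM,\tag{1}$$
where
$$B=24H\sqrt{ST\ell\Big(\frac U\gamma+2\Big)}+\frac{16HU}{\gamma}\min\Big\{\sqrt{ST\ell},\frac{8HS\ell}{M\gamma}\Big\}+(3T\gamma+LSUK+SU^2\nu)M.$$
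Their rates in the first row of Table 1 come from tuning $\gamma$ in (1).

### 3.2. Structure of Sales and Costs

For a string $d=(d_1,\dots,d_n)$ and a level $x\ge0$, define
$$y_t(x)=\min\Big\{d_t,\;x-\sum_{i=1}^Ly_{t-i}(x)\Big\},\qquad Z(x;d)=\sum_{t=1}^ny_t(x),\tag{2}$$
with $y_t=0$ for $t\le0$. These are the sales of a system that starts with $x$ units on hand.

**Lemma 1 (Sales Function).**

(a) *Any sum of at most $w$ consecutive $y_t(x)$ is non-decreasing and $1$-Lipschitz in $x$, and vanishes at $x=0$.*

(b) *Let $\mathcal F$ range over families of disjoint subintervals of $[n]$ of length at most $w$. Then*
$$Z(x;d)=\min_{\mathcal F}\Big\{x|\mathcal F|+\sum_{t\notin\bigcup\mathcal F}d_t\Big\}.$$
*In particular, $Z$ is concave and piecewise linear in $x$, and is unchanged when $d$ is reversed.*

(c) *The function $x\mapsto Z(x;dd')-Z(x;d)-Z(x;d')$ is $1$-Lipschitz.*

For $x>0$, let $N(x;d)$ be the left slope of $Z(\cdot\,;d)$ at $x$. Call a measurable function $f$ on strings *almost additive* if
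$$|f(dd')-f(d)-f(d')|\le1\ \text{ for all }d,d',\qquad 0\le f(d)\le1\ \text{ whenever }|d|\le w.$$
By Lemma 1, both $N(x;\cdot)$ and $Z(x;\cdot)/x$ are almost additive.

**Lemma 2 (Concentration).** *Let $f$ be almost additive and let demand be i.i.d. Then $f(D_{[n]})/n$ converges almost surely to a constant $\theta$. For every $n$ and $r>0$,*
$$\mathbb P\Big(|f(D_{[n]})-n\theta|>1+5\sqrt{\lceil n/w\rceil\, r/2}\Big)\le2e^{-r}.$$

For a fixed demand distribution, let $\lambda(x)$ and $\theta(x)$ be the limits of $Z(x;D_{[n]})/n$ and $N(x;D_{[n]})/n$. Put $c=b+wh$.

**Lemma 3 (Average Cost).** *If the level and the position both equal $x$ throughout $W$, then*
$$\Big|\sum_{t\in W}C_t-hx|W|+cZ(x;D_W)\Big|\le2cx.\tag{3}$$
*Consequently $\mu(x)=hx-c\lambda(x)$. This function is convex and $M$-Lipschitz, and $g(x)=h-c\theta(x)$ is a subgradient at each $x>0$.*

## 4. Challenges from Censoring and Carry-Over

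The learner sees sales instead of demand, and may hold surplus stock from an earlier level. Both effects change the slope by a bounded amount, however long the surplus lasts.

**Lemma 4 (Censoring).** *Suppose that level $x$ is played throughout $W$, from any initial state. Then for $0<z\le x$,*
$$|N(z;Y_W)-N(z;D_W)|\le10.$$

We may therefore treat sales as if they were demand. The slope estimate and its confidence radius are
$$\hat g_W(z)=h-\frac{c\,N(z;Y_W)}{|W|},\qquad \varepsilon_n=32M\sqrt{\frac{w\ell}{n}}.$$
One pass through the left derivative of (2) computes $N$.

## 5. Algorithms and Regret Guarantees

### 5.1. Lost Sales with Any Lead Time

Let $x_j=\min\{j\gamma,U\}$ for $0\le j\le K$. The algorithm searches for a cell $[x_{j-1},x_j]$ in which the slope changes sign.

> **Algorithm 1 (Restarted Bisection).**
>
> 1. *New episode.* Set $\mathcal J=[K]$.
> 2. *New epoch.* Let $j$ be a median element of $\mathcal J$. Play $x_j$ until some window $W$ inside the epoch, with $|W|\ge w$, triggers one of the following rules. If both apply, use the first.
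>    - *Up:* $j<K$ and $\hat g_W(x_j)<-\varepsilon_{|W|}$. Delete all indices $\le j$ from $\mathcal J$.
>    - *Down:* $j>1$ and $\hat g_W(x_{j-1})>\varepsilon_{|W|}$. Delete all indices $\ge j$ from $\mathcal J$.
> 3. Go to step 1 if $\mathcal J$ is empty, and to step 2 otherwise.

**Theorem 1.** *For every $L\ge0$ and arbitrary demand distributions, Algorithm 1 satisfies, with probability at least $1-\delta$,*
$$R(T)\le192\,UM\sqrt{(L+1)\,ST\,\ell\,\log_2(4K)}+T\gamma M.\tag{4}$$
*In particular, it satisfies (1). With $\gamma=U/T$ and $\delta=1/T$, its expected regret is $O\big(UM\sqrt{(L+1)ST}\,\log T\big)$.*

The proof is in Appendix B.1. ASU ask whether their rates for positive lead times are optimal. Theorem 1 shows that they are not.

### 5.2. Demand Backlogging

Under backlogging, demand is observed. In the definition of $\hat g_W(z)$, take $c=w(h+b)$ and replace $N(z;Y_W)$ by $N^{\rm BL}(z;D_W)$. Here $wN^{\rm BL}(z;d)$ is the number of length-$w$ substrings of $d$ with sum at least $z$.

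**Corollary 1.** *With this estimate, (4) holds under backlogging. If $h,b>0$ are fixed, every $F_t$ is $\sigma^2$-sub-Gaussian, and $\gamma=U/T$, then with probability at least $1-\delta$,*
$$R(T)=\tilde O\big(\sigma(L+1)\sqrt{ST}+S(L+1)U\big).$$

### 5.3. The Algorithm of Amiri, Sinclair, and Udenio

We restate NSIC-LSL. Its rules evaluate $z-\gamma$ for grid levels $z$, so we take $U=K\gamma$ and never eliminate level $0$.

An episode begins with every grid level active. Each epoch plays the highest active level $x$ and ends when $x$ is eliminated or the algorithm restarts. The periods with $P_t>x$ form the epoch's *depletion phase*, and the rest form its *settled phase*. The algorithm uses only windows that lie inside one settled phase.

**Cost Estimates.** For a grid level $z\le x$, let $\hat\mu_W(z)$ be the average cost over $W$ of a simulated system with level and position $z$. At the start of the settled phase, its stock on hand and each of its outstanding orders are at most the actual ones. Put
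$$\beta_W=H\sqrt{2\ell/|W|},\qquad \Gamma_W(z)=\hat\mu_W(z)-\min_{z'\le x}\hat\mu_W(z'),$$
where $z'$ ranges over the grid. After each settled period, two rules are applied in order.

**Restart.** A new episode starts if $|\hat\mu_W(z)-\hat\mu_{W'}(z)|>\beta_W+\beta_{W'}$ for some grid level $z\le x$, some window $W$ ending now, and some window $W'$ of the episode that starts earlier. As in ASU's proof, $W'$ may belong to an earlier epoch.

**Elimination.** Let $V$ be the settled phase so far. An active level $z>0$ is removed if $\Gamma_W(z)>4\beta_W$ for some $W$ ending now, and $\Gamma_V(z-\gamma)>2\beta_V+M\gamma$.

**Theorem 2.** *Let $L\ge1$. NSIC-LSL satisfies (1) whenever $\nu\le10^7\,U/\gamma$. For every $\nu$, it satisfies (1) with $\nu SUKM$ added to $B$. The assumption $F_t(0)>0$ is not needed.*

The added term is at most $\nu$ times the term $LSUKM$ already in $B$, so all of ASU's rates hold for every fixed $\nu$. Some correction is unavoidable. Their proof charges $\nu\Delta$ periods for selling off $\Delta$ units, which can fail when $\Delta<1$. Appendix B.4 gives an instance with $\nu=T$ on which NSIC-LSL violates (1).

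## 6. Conclusions

Almost additivity of slopes reduces base-stock learning to a noisy binary search. For the regret $R(T)$, censoring and lead times then cost nothing beyond logarithms in the dependence on $S$ and $T$. We have not revisited ASU's lower bound, their transient-cost benchmark, or their two other algorithms.

## References

Agrawal S, Jia R (2022) Learning in structured MDPs with convex cost functions: Improved regret bounds for inventory management. *Oper. Res.* 70(3):1646–1664.

Amiri NH, Sinclair SR, Udenio M (2026) Non-stationary inventory control with lead times. arXiv:2602.05799.

Auer P, Gajane P, Ortner R (2019) Adaptively tracking the best bandit arm with an unknown number of distribution changes. *COLT*, 138–158.

Chang CS, Cruz RL, Le Boudec JY, Thiran P (2002) A min,+ system theory for constrained traffic regulation and dynamic service guarantees. *IEEE/ACM Trans. Networking* 10(6).

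Chen X, Lyu J, Yuan S, Zhou Y (2025) Learning when to restart: Nonstationary newsvendor from uncensored to censored demand. arXiv:2509.18709.

Fontaine X, Mannor S, Perchet V (2019) An adaptive stochastic optimization algorithm for resource allocation. arXiv:1902.04376.

Guntuboyina A, Leeb H (2009) Concentration of the spectral measure of large Wishart matrices with dependent entries. *Electron. Commun. Probab.* 14.

Huh WT, Janakiraman G, Muckstadt JA, Rusmevichientong P (2009) An adaptive algorithm for finding the optimal base-stock policy in lost sales inventory systems with censored demand. *Math. Oper. Res.* 34(2):397–416.

Janakiraman G, Roundy RO (2004) Lost-sales problems with stochastic lead times: Convexity results for base-stock policies. *Oper. Res.* 52(5):795–803.

McDiarmid C (1989) On the method of bounded differences. *Surveys in Combinatorics*, 148–188.

Suk J, Kpotufe S (2022) Tracking most significant arm switches in bandits. arXiv:2112.13838.

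Vakili S, Salgia S, Zhao Q (2019) Stochastic gradient descent on a tree: An adaptive and robust approach to stochastic convex optimization. arXiv:1901.05947.

Zhang H, Chao X, Shi C (2020) Closing the gap: A learning algorithm for lost-sales inventory systems with lead times. *Management Sci.* 66(5):1962–1980.

## Appendix A. Proofs of the Lemmas

### A.1. Proof of Lemma 1 (Sales Function)

**(a)** Let $x\ge z$ and $e_t=y_t(x)-y_t(z)$. We claim that
$$0\le e_t\le x-z-\sum_{i=1}^Le_{t-i}.$$
The right side is the difference between the two stocks on hand. It is non-negative by the claim for earlier periods. Since $\min\{d_t,\cdot\}$ is non-decreasing and $1$-Lipschitz, the claim follows for $t$. Together with $y_t(0)=0$, it gives (a).

**(b)** Sales are at most $x$ on each interval of $\mathcal F$ and at most $d_t$ elsewhere, so $Z$ is at most the minimum. To attain equality, scan backwards from $t=n$. If $y_t=d_t$, move to $t-1$. Otherwise the sales in $[t-L,t]\cap[n]$ total exactly $x$. Put this interval in $\mathcal F$ and move to $t-w$.

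**(c)** Let $\varphi_i(x)$ be the decrease in $Z(x;d)$ when the last $i\le w$ entries of $d$ are deleted. It is the sum of the last $i$ sales, so its slopes lie in $[0,1]$ by (a). By reversal, the same holds for the decrease $\psi_j(x)$ in $Z(x;d')$ when the first $j\le w$ entries of $d'$ are deleted.

Apply (b) to $dd'$. Either no interval of $\mathcal F$ meets both strings, or exactly one does, covering $i\ge1$ entries of $d$ and $j\ge1$ entries of $d'$ with $i+j\le w$. Minimizing over the other intervals gives
$$Z(x;dd')-Z(x;d)-Z(x;d')=\min\Big\{0,\ \min_{i,j}\big(x-\varphi_i(x)-\psi_j(x)\big)\Big\}.$$
This is a minimum of $1$-Lipschitz functions. ∎

### A.2. Proof of Lemma 2 (Concentration)

Let $a_n=\mathbb Ef(D_{[n]})$. The sequence $a_n+1$ is subadditive and $a_n-1$ is superadditive. By Fekete's lemma, $a_n/n$ converges to
$$\theta=\inf_n\frac{a_n+1}{n}=\sup_n\frac{a_n-1}{n}.$$
Hence $|a_n-n\theta|\le1$.

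Split $D_{[n]}$ into $k=\lceil n/w\rceil$ independent blocks of length at most $w$. If $d$ is one block, then $f(d'dd'')-f(d')-f(d'')\in[-2,3]$. Replacing a block therefore changes $f$ by at most $5$.

McDiarmid's (1989) inequality states that a function of $k$ independent variables, each affecting it by at most $a$, deviates from its mean by more than $a\sqrt{kr/2}$ with probability at most $2e^{-r}$. This gives the tail bound. Taking $r=2\log n$ and applying Borel–Cantelli gives almost sure convergence. ∎

### A.3. Proof of Lemma 3 (Average Cost)

Let $W$ start at $s$, and let $q=(Q_{s-L+1},\dots,Q_s)$ be the outstanding orders. Their sum is at most $x$. Within $W$, each later order equals the previous period's sales, and $A_t=x-\sum_{i=0}^{L-1}Q_{t-i}$. Hence
$$\text{recursion (2) at level $x$ maps the string } qD_W \text{ to } qY_W.\tag{5}$$

Index the entries $y_t$ of $qY_W$ by periods $t\ge s-L$. Then $C_t=h\big(x-\sum_{i=0}^Ly_{t-i}\big)-by_t$. By Lemma 1(a), shifting $W$ back by $i\le L$ periods changes its total of $y_t$ by at most $x$. So $\sum_WC_t$ is within $hLx\le cx$ of $hx|W|-c\sum_WY_t$. By Lemma 1(c), $\sum_WY_t=Z(x;qD_W)-Z(x;q)$ is within $x$ of $Z(x;D_W)$. This proves (3).

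Taking $W=[n]$ and $n\to\infty$ gives $\mu(x)=hx-c\lambda(x)$. By Lemma 1, $\lambda$ is concave, non-decreasing, and $(1/w)$-Lipschitz. Thus $\mu$ is convex with slopes in $[-b/w,h]$. Finally, concavity gives $Z(z;d)\le Z(x;d)+N(x;d)(z-x)$, which in the limit becomes $\mu(z)\ge\mu(x)+g(x)(z-x)$. ∎

### A.4. Proof of Lemma 4 (Censoring)

Write $\Delta(W)=|N(z;Y_W)-N(z;D_W)|$.

**Position Equal to $x$.** Suppose first that $P_t=x$ throughout $W$. By (5) and Lemma 1(a), the sales on $qD_W$ at any level $z\le x$ are entrywise at most $qY_W$. Lowering demands to values that are still at least the sales does not change the output of (2). Thus $Z(\cdot\,;qY_W)=Z(\cdot\,;qD_W)$ on $[0,x]$, and their left slopes agree. By almost additivity, $\Delta(W)\le2$.

**General Case.** The position exceeds $x$ on an initial part $[s,r]$ of $W$, possibly empty, and equals $x$ afterwards. Nothing is ordered during $[s,r]$. For $s+L\le t<r$ we therefore have $A_t=P_t$ and $A_t-Y_t=P_{t+1}>0$, so $Y_t=D_t$.

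Cut $W$ into at most four parts:

- at most $L$ initial periods, with $\Delta\le1$;
- the uncensored periods just described, with $\Delta=0$;
- period $r$, with $\Delta\le1$;
- the remainder, with $\Delta\le2$.

Each of the three cuts adds at most $2$, for a total of $10$. ∎

## Appendix B. Regret Analysis

By Lemma 3, the regret in any period is at most $UM$.

### B.1. Proof of Theorem 1

**Good Event.** Apply Lemma 2 with $r=\ell$ to $N(x_j;D_W)$, for all stationary windows $W$ and all $0<j<K$. These are at most $T^2U/\gamma$ events, so all the bounds hold with probability at least $1-\delta$. Assume that they do. By Lemma 4 and $c\le2wM$, every estimate that the algorithm tests on a stationary window of length $n\ge w$ satisfies
$$|\hat g_W(x_j)-g(x_j)|\le\frac cn\Big(11+5\sqrt{n\ell/w}\Big)\le\varepsilon_n.\tag{6}$$

**Number of Epochs.** Suppose that an episode is stationary. Let $j^*$ be the least $j\in[K]$ with $g(x_j)\ge0$, or $K$ if there is none. Since $g$ is non-decreasing, (6) shows that Up occurs only when $j<j^*$ and Down only when $j>j^*$. Thus $j^*$ is never deleted.

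Every completed episode therefore contains a change, so there are at most $S$ episodes. Each has at most $1+\log_2K$ epochs. Cutting the epochs at the $S-1$ changes leaves at most $S\log_2(4K)$ stationary *pieces*.

**Regret per Period.** Consider the $i$th period of a piece played at $x_j$, and let $u$ minimize the current $\mu$ on $[0,U]$. Suppose that $i>w$. The first $n=i-1$ periods of the piece triggered neither rule, so (6) gives three cases.

- If $u>x_j$, then $g(x_j)\ge-2\varepsilon_n$. Hence $\mu(x_j)-\mu(u)\le2\varepsilon_n(u-x_j)$.
- If $u<x_{j-1}$, then $g(x_{j-1})\le2\varepsilon_n$. Hence $\mu(x_j)-\mu(u)\le M\gamma+2\varepsilon_n(x_{j-1}-u)$.
- Otherwise, $\mu(x_j)-\mu(u)\le M\gamma$.

In each case the regret is at most $M\gamma+3U\varepsilon_i$. This also holds for $i\le w$, since then $\varepsilon_i\ge M$.

**Final Regret Bound.** A piece of length $p$ contributes at most $pM\gamma+192UM\sqrt{w\ell p}$. Cauchy–Schwarz over the pieces gives (4).

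Let $B_1$ be the right side of (4). Since $\log_2(4K)\le K+1\le U/\gamma+2$ and $192UM\sqrt w<24H$, we have $B_1<B$. Therefore
$$\mathbb E[R(T)]\le(1-\delta)\min\{B_1,TUM\}+\delta TUM,$$
which implies (1) and the stated rate. ∎

### B.2. Proof of Corollary 1

Let $X$ be the total of $w$ independent demands. Under backlogging, a fixed level $x$ ends each period after the first $L$ with net inventory distributed as $x-X$. So, up to a constant,
$$\mu(x)=\mathbb E\big[h(x-X)^++b(X-x)^+\big].$$
This function is convex and $M$-Lipschitz, with subgradient $g(x)=h-(h+b)\mathbb P(X\ge x)$.

At most $L$ substrings of length $w$ cross a cut. Hence $N^{\rm BL}(x;\cdot)$ is almost additive, with limit $\mathbb P(X\ge x)/w$. Lemma 2 gives (6), and Appendix B.1 applies unchanged.

For the second claim, return to the three cases in Appendix B.1. Every point $z$ strictly between $u$ and the current cell has $|g(z)|\le2\varepsilon_n$. Once $4\varepsilon_n\le\min\{h,b\}$, both $\mathbb P(X\ge z)$ and $\mathbb P(X<z)$ are at least $\rho=\min\{h,b\}/(2h+2b)$. The sub-Gaussian tail bound then gives
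$$|z-\mathbb EX|\le\sigma\sqrt{2w\log(1/\rho)}.$$
So the distance from $u$ to the cell is $O(\sigma\sqrt w)$, and this replaces $U$ in the bound per period. The exceptions are the first $O(w\ell)$ periods of each piece, which cost at most $UM$ each. ∎

### B.3. Proof of Theorem 2

**Good Event.** The induction in Lemma 1(a) keeps each simulated stock on hand at most the actual one. The simulations driven by sales therefore agree with those driven by demand.

Apply Lemma 2 with $r=2\ell$ to $Z(z;\cdot)/z$, and use (3). Except with probability $2T^2Ke^{-2\ell}\le1/T$, every estimate on a stationary window of length $n$ satisfies
$$|\hat\mu_W(z)-\mu(z)|\le\frac{cU}{n}\big(3+5\sqrt{n\ell}\big)\le0.1\beta_W.\tag{7}$$
For $z=0$ the error is zero. On this event a stationary episode cannot restart. There are thus at most $S$ episodes, each with at most $K+1$ epochs. Cutting the settled phases at the changes leaves at most $S(K+2)$ stationary pieces.

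Consider the $(n+1)$st period of a piece at level $x$, where $n\ge1$. Let $W$ be the first $n$ periods of the piece and let $V\supseteq W$ be the settled phase up to the end of $W$. Put $\beta=\beta_W\ge\beta_V$, and fix a minimizer $u$ of $\mu$ on $[0,U]$.

**Pieces with $u\le x$.** We may assume $x>0$. By the restart test and (7), $\hat\mu_V$ is within $2.1\beta$ of $\mu$. Since $x$ survived, either $\Gamma_W(x)\le4\beta$ or $\Gamma_V(x-\gamma)\le2\beta+M\gamma$. In both cases $\mu(x)-\mu(u)\le6.2\beta+3M\gamma$.

Use $\sum_{n<p}n^{-1/2}\le2\sqrt p-1$ and charge $UM$ for the first period. A piece of length $p$ then contributes at most $18H\sqrt{\ell p}+3pM\gamma$. Together these pieces contribute at most
$$18H\sqrt{ST\ell(K+2)}+3T\gamma M.$$

**Pieces with $u>x$.** Here $x<U$, so the episode has earlier epochs. Among all their estimates, choose $(z,W^*)$ to minimize $\hat\mu_{W^*}(z)+\beta_{W^*}$, and call the minimum $m$. Every window $W'$ of those epochs has $\min\hat\mu_{W'}\ge m-\beta_{W'}$. If $z$ is evaluated on $W'$, we claim that
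$$\hat\mu_{W'}(z)\le m+2\beta_{W'}.$$

If neither of $W'$ and $W^*$ contains the other, this follows from the restart test. Otherwise, the outer window consists of the inner one and at most two windows $J$, each tested against the inner one. Average these tests and use $|J|\beta_J\le|W_{\rm out}|\beta_{\rm out}$. The two estimates then differ by at most $\beta_{\rm in}+2\beta_{\rm out}\le\beta_{W^*}+2\beta_{W'}$, which proves the claim.

Thus $\Gamma_{W'}(z)\le3\beta_{W'}$. So $z$ survived the earlier epochs, and $z\le x$. Level $x+\gamma$ did not survive, so some earlier window $V'$ has $\hat\mu_{V'}(x)>m+\beta_{V'}+M\gamma$. The restart tests of $W$ against $V'$ and $W^*$ give
$$\hat\mu_W(x)>m+M\gamma-\beta,\qquad\hat\mu_W(z)\le m+\beta.$$
Convexity gives $\mu(x)\le\mu(z)$, so (7) forces $M\gamma<2.2\beta$. The piece therefore has length at most $10n_0$, where $n_0=H^2\ell/(M\gamma)^2$.

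If such a piece begins its settled phase, then $V$ is stationary throughout it. By (7), $\Gamma_V(x-\gamma)\le M\gamma+0.2\beta_V$ when $x>0$, so $x$ is not eliminated during the piece. Every such piece therefore starts at a change, ends at a change, or ends its episode. There are at most $3S$ of them, covering at most $30Sn_0$ periods.

**Depletion Phases.** Let $T_0$ count the depletion periods in the first $S$ episodes. These episodes contain at most $SK$ level reductions, of total size at most $SU$.

Consider the phase following a reduction by $\Delta$, and discard its first $L$ periods. As in Appendix A.4, every remaining period but the last has $Y_t=D_t$, and these sales total at most $\Delta$. So $\sum_t\min\{D_t,1\}\le\Delta+1$ over the remaining periods.

Whether $t$ is such a period is determined before $D_t$ is drawn. Wald's identity and the definition of $\nu$ give $\mathbb E\min\{D_t,1\}\ge1/\nu$. Hence
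$$\mathbb E[T_0]\le SKL+\nu S(U+K).$$

**Final Regret Bound.** The failure of (7) contributes at most $UM$ in expectation. Therefore
$$\mathbb E[R(T)]\le18H\sqrt{ST\ell(K+2)}+3T\gamma M+UM\big(1+30Sn_0+SKL+\nu SU+\nu SK\big).$$
The middle term of $B$ equals $UM\min\{\sqrt{2T'T},T'\}$ with $T'=128Sn_0$. If $T'\ge T$, then $B>TUM$ and (1) is immediate. Otherwise, comparing terms gives
$$\mathbb E[R(T)]<B+SUM(\nu K-98n_0).$$
Here $98n_0=98\cdot72^2(L+3)^2K^2\ell\ge10^7K^2$. Averaging this bound with $\mathbb E[R(T)]\le TUM$, with weights $1-\delta$ and $\delta$, proves both statements. ∎

### B.4. Necessity of a Correction in Theorem 2

Take $L=S=h=b=1$, $U=1/100$, $\gamma=U/\lceil T^{1/3}\rceil$, and $\delta=T^{-2}$. Let demand be Bernoulli with mean $1/T$, so that $\nu=T$. The right side of (1) is $UT/100+o(T)$. Since $\lambda(x)\le x/T$, we have $\mu(x)-\mu(0)\ge x(1-3/T)$.

With probability at least $1/4$, every demand is zero. Then $\hat\mu_W(z)=z$, or $z(1-1/|W|)$ if $W$ contains the first period, and no restart occurs. Write $\beta_n$ for the radius at length $n$.

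Suppose that the first elimination follows period $n$. It removes $U$, and it removes only levels above $4\beta_n$. In particular $4\beta_n<U$, so $n\to\infty$ with $T$. Since $U$ survived period $n-1$, we have $4\beta_n\ge(1-o(1))U$. For large $T$ the next level is therefore at least $U/2$, and its depletion phase never ends.

Whether or not an elimination occurs, $\tau_t\ge U/2$ in every period. Hence $\mathbb E[R(T)]\ge U(T-3)/8$, which violates (1) for large $T$. ∎
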